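\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,enumitem,tikz}
\usepackage[margin=30mm]{geometry}

\newcommand{\eps}{\varepsilon}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\val}{\mathrm{val}}
\newcommand{\len}[1]{\lvert #1\rvert}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\title{A Polynomial-Time Approximation Scheme\\ for Touring Parallel Segments}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
In the travelling salesman problem with neighbourhoods we are given $n$ regions in the plane and seek a shortest closed curve that meets all of them. For \emph{parallel line segments}, an approximation scheme was known only when the lengths of the segments are within a constant factor of each other. We present a deterministic PTAS for parallel segments of \emph{arbitrary} lengths, with running time $(n/\eps)^{O(1/\eps)}$. We also obtain approximation schemes for the tree and quota versions of the problem, and a $(2+\eps)$-approximation for axis-parallel segments of arbitrary lengths.
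\end{abstract}

\section{Introduction}

A machine that inspects a set of parallel objects, such as the tracks of a circuit board or the rows of a plantation, may have to touch each object once, at a point of its own choosing. Planning its route involves two decisions that cannot be made separately: where to touch the objects, and in which order. This is a case of the \emph{travelling salesman problem with neighbourhoods} (TSPN), in which every city of the classical problem is replaced by a region. In this paper the regions are parallel line segments.

The difficulty comes from the long segments. A very short segment behaves like a point, but a long one can be served by several parts of the tour that lie far apart. A line separating two such parts may cross many segments, and a divide-and-conquer algorithm has to decide, for each of them, which side is responsible.

Formally, the input is a set of $n$ closed vertical segments with rational endpoints; any other common direction can be made vertical by a similarity. The segments may overlap, and they may be single points. A \emph{tour} is a closed curve that meets every segment, and the objective is to find a tour of minimum Euclidean length. We denote this length by $\OPT$.

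\subsection{Previous Work}

If all regions are points, TSPN is the Euclidean TSP, which is NP-hard \cite{papadimitriou} and has a polynomial-time approximation scheme (PTAS) \cite{arora,guillotine}. For connected regions, Mata and Mitchell \cite{mata} gave an $O(\log n)$-approximation. The problem is APX-hard \cite{deberg}, even for segments of nearly equal lengths and arbitrary directions \cite{efs}. Approximation schemes are known for several classes of \emph{fat} regions: disjoint unit disks \cite{dm}, fat regions of any sizes with limited overlap \cite{fat,chanjiang}, and overlapping unit disks or unit squares \cite{unit}.

Parallel segments are the simplest regions that are not fat. They already appear in the paper of Arkin and Hassin \cite{ah} that introduced TSPN, with a ratio of $3\sqrt2+1$ for segments of equal length. Dumitrescu and Mitchell \cite{dm} lowered the ratio to $3\sqrt2$. The closest work to ours is that of Ghaseminia and Salavatipour \cite{gs}. For parallel segments with lengths in $[1,\lambda]$ they find a $(1+\eps)$-approximation in time $n^{O(\lambda/\eps^3)}$, and they deduce a $(2+\eps)$-approximation for axis-parallel segments of similar lengths. For unrestricted lengths, the best polynomial-time guarantee that we know of is the constant factor of Mitchell \cite{disjoint} for disjoint connected regions. In this paper we remove the dependence on $\lambda$ altogether.

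Our starting point is the PTAS of Efrat et al.\ \cite{relay} for two-tier relay placement. There, too, many clients near a cut could be served from either side. The remedy in \cite{relay} is to add to the solution a \emph{bridge} along the cut that serves these clients itself, so that the dynamic program only has to remember where the bridge begins and ends. The bridge is charged to $m$ layers of the solution that lie behind it, as in Mitchell's $m$-guillotine method \cite{guillotine}. Bridges over neighbourhoods were used earlier in \cite{dm,fat}.

For vertical segments, a horizontal bridge serves every segment that it crosses, and a vertical cut need not cross any. However, a straight horizontal cut has to be bridged from end to end, whereas the charging argument pays only for the part that has $m$ layers on both sides. We therefore give up straight cuts. Our bridges stop where the payment stops, and the cut then leaves vertically. The main point of the proof is that this can be repeated without the pieces becoming complicated.

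Some other ingredients have precedents. The number of times that a vertical line meets the tour, called the \emph{shadow}, is central to \cite{gs}. Dynamic programs over polygons with few vertices, and cuts that keep this number small, are familiar from work on independent sets of rectangles \cite{aw,misr,galvez}. Adding horizontal segments in order to split an instance is also used for rectangle stabbing \cite{stabbing}.

\subsection{Contributions}

Our results hold for segments of arbitrary lengths:
\begin{itemize}
\item In Section~\ref{sec:structure} we show that horizontal bridges of total length $O(\OPT/m)$ suffice to decompose a tour recursively into polygons with at most 12 corners, whose vertical edges meet the tour in $O(m)$ points.
\item In Section~\ref{sec:ptas} we use this decomposition to give a PTAS for parallel segments.
\item In Section~\ref{sec:more} we give approximation schemes for the tree and quota versions, and a $(k+\eps)$-approximation for segments with $k$ fixed directions.
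\end{itemize}

\section{Rails, Windows, Walls, and Ledges}\label{sec:prelim}

This section moves the instance onto a grid and describes the polygons on which the algorithm works. We assume that $1/\eps$ is an integer, and we write $\len{\Gamma}$ for the total length of a curve or a plane graph $\Gamma$.

\subsection{A Lower Bound and a Grid}

Let the segments be $S_i=\{x_i\}\times[a_i,b_i]$, where $x_1\le\dots\le x_n$. Put $a=\max_i a_i$ and $b=\min_i b_i$. If $a\le b$, the line $y=a$ meets all segments, and going along it from $x_1$ to $x_n$ and back is optimal. Assume therefore that $a>b$. Let $Q=[x_1,x_n]\times[b,a]$, and let $L$ be the length of the longer side of $Q$. Every tour reaches both abscissae $x_1$ and $x_n$, a height of at least $a$, and a height of at most $b$. Hence
\begin{equation}\label{eq:lower}
\OPT\ge 2L .
\end{equation}
The nearest-point projection onto $Q$ does not lengthen a tour, and it maps $S_i$ into $S_i\cap Q$. We may thus replace each $S_i$ by $S_i\cap Q$.

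Translate and scale the instance so that the lower left corner of $Q$ is the origin and $L=n^2/\eps$. The \emph{rounded segments} are
\[
S_i'=\bigl\{\lfloor x_i\rfloor+i\bigr\}\times\bigl[\lfloor a_i\rfloor,\lceil b_i\rceil\bigr].
\]
Their abscissae are distinct integers. Put $N=L+2n$, and call the elements of $\{1,\dots,N\}\times\{0,\dots,N\}$ \emph{grid points}.

\begin{lemma}\label{lem:round}
There is a closed polygon of length at most $(1+2\eps)\OPT$ whose vertices are $n$ grid points, one on each rounded segment. Conversely, any tour of the rounded segments extends to a tour of the original ones at an extra length of at most $2\eps\,\OPT$.
\end{lemma}

\begin{proof}
Every point of $S_i$ is within distance $2n$ of a grid point of $S_i'$, and every point of $S_i'$ is within distance $2n$ of $S_i$. For the first claim, pick a point of an optimal tour on each $S_i$, join these points in the order of the tour, and move them to the rounded segments. For the second claim, add a detour to each $S_i$. In both cases the length grows by at most $4n^2=4\eps L\le 2\eps\,\OPT$, by \eqref{eq:lower}.
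\end{proof}

\subsection{Columns and Rails}

The \emph{rails} are the vertical lines $x=i+\frac12$, for $i=0,\dots,N$. \emph{Column} $i$ is the strip between the rails $x=i-\frac12$ and $x=i+\frac12$. A rail meets no rounded segment, and a column contains at most one.

A \emph{grid network} is a connected straight-line multigraph $\Gamma$ whose vertices are grid points with distinct abscissae. Its edges may cross. The polygon of Lemma~\ref{lem:round} is an example. An edge of horizontal extent $d$ meets exactly $d$ rails, so
\begin{equation}\label{eq:rails}
\sum_{\text{rails }\rho}\#(\Gamma\cap\rho)\;\le\;\len{\Gamma}.
\end{equation}
Let $P$ be the set of all points in which a segment between two grid points meets a rail. Let $Y$ consist of the heights of these points, together with $-1$ and $N+1$. Both sets have size $O(N^5)$.

\subsection{Windows}

A \emph{window} $W$ is given by a nonempty set of consecutive columns and two functions $f<g$ from these columns to $Y$, its \emph{floor} and its \emph{ceiling}. We identify $W$ with the union of the closed rectangles $[i-\frac12,i+\frac12]\times[f(i),g(i)]$. The \emph{root window} has all $N$ columns, floor $-1$ and ceiling $N+1$.

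A rail between two columns $i$ and $i+1$ of $W$ is an \emph{inner} rail. Its \emph{chord} is the set of its points with height $y$ satisfying
\[
\max\{f(i),f(i+1)\}<y<\min\{g(i),g(i+1)\}.
\]
For a function $c$ on the columns, the \emph{jump} of $c$ on this rail is the closed segment between the heights $c(i)$ and $c(i+1)$. A jump of positive length is a \emph{step}. The jumps and steps of $W$ are those of $f$ and $g$. An inner rail is \emph{plain} if it carries no step of $W$.

The two \emph{sides} of $W$ are the left edge of its first rectangle and the right edge of its last one. The \emph{walls} consist of the points of $W$ that lie on a side or on a step. The \emph{ledges} are the maximal horizontal segments of the floor and of the ceiling, except those at heights $-1$ and $N+1$. Apart from these two heights, which no grid network reaches, the boundary of $W$ is the union of its walls and ledges.

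A \emph{split} of $W$ cuts its rectangles horizontally (possibly not at all) and distributes the resulting rectangles among two, three or four windows, the \emph{children} of $W$. The ledges of the children cover those of $W$. What remains of them forms horizontal segments, which are the \emph{bridges} of the split. A \emph{decomposition} is obtained from the root window by splitting repeatedly, until every window that has not been split, or \emph{leaf}, has a single column.

\section{A Decomposition with Short Bridges}\label{sec:structure}

In this section we prove the structural result on which the algorithms rest. It concerns the network alone; the input segments play no part in it.

\begin{theorem}\label{thm:structure}
For every grid network $\Gamma$ and every integer $m\ge1$ there is a decomposition with the following properties.
\begin{enumerate}[label=(\roman*),noitemsep]
\item Every window has at most four steps, and its walls contain at most $12m+8$ points of $\Gamma$.
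\item Every bridge contains a point of $\Gamma$ that lies on a rail.
\item The total length of all bridges is at most $12\len{\Gamma}/m$.
\end{enumerate}
\end{theorem}

\subsection{Overview}

Call the points of $\Gamma$ on the rails \emph{crossings}. The \emph{load} of an inner rail of a window is the number of crossings in its chord. A window is \emph{tame} if
\begin{enumerate}[label=(T\arabic*),noitemsep]
\item it has at most four steps,
\item each of its jumps contains at most $m+1$ crossings, and
\item each of its sides contains at most $4m+2$ crossings.
\end{enumerate}
The root window is tame. The walls of a tame window contain at most $4(m+1)+2(4m+2)=12m+8$ crossings. We pay for the bridges with the potential
\[
\Phi(W)=\sum_{\text{inner rails }\rho\text{ of }W}\max\{0,\ \mathrm{load}(\rho)-m\}.
\]

Let $W$ be a tame window with at least two columns, floor $f$ and ceiling $g$. We split it as follows.
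\begin{enumerate}[label=(\arabic*),noitemsep]
\item Pick an inner rail $\rho$ that has at most two steps strictly to its left and at most two strictly to its right.
\item If the load of $\rho$ is at most $2m$, cut $W$ along $\rho$ and stop.
\item Otherwise draw a \emph{fence} through each of the middle crossings of $\rho$, and cut $W$ into three \emph{layers} along two consecutive fences.
\item Cut the middle layer along $\rho$.
\end{enumerate}
A suitable $\rho$ exists. If $W$ has three or four steps, we take the rail of the second step from the left; otherwise any inner rail will do.

The next lemma deals with the vertical cuts in (2) and (4).

\begin{lemma}\label{lem:vertical}
If a window satisfying (T2) and (T3) is cut along an inner rail of load at most $2m$, both parts satisfy (T2) and (T3).
\end{lemma}

\begin{proof}
No jump is created. Each new side is covered by the chord and the two jumps on the rail, so it contains at most $2m+2(m+1)$ crossings.
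\end{proof}

Thus (2) yields two tame children. For the next two subsections we assume that the load of $\rho$ exceeds $2m$.

\subsection{Fences}

Disregard the $m$ highest and the $m$ lowest crossings in the chord of $\rho$. Let $p_1,\dots,p_t$ be the remaining ones, with heights $y_1>\dots>y_t$; note that $t\ge1$.

The fence $c_j$ is a function on the columns of $W$. It equals $y_j$ on the two columns next to $\rho$, and from there we extend it to the right, one column at a time. Suppose that $c_j(i)=y_j$, with $f(i)<y_j<g(i)$, and that $i+1$ is a column of $W$. Consider the rail between the two columns, and apply the first rule that fits.
\begin{description}[noitemsep]
\item[Rise.] If $y_j\ge g(i+1)$, or if the rail is plain and its chord has fewer than $m$ crossings strictly above $y_j$, let $c_j=g$ on all remaining columns.
\item[Drop.] If $y_j\le f(i+1)$, or if the rail is plain and its chord has fewer than $m$ crossings strictly below $y_j$, let $c_j=f$ on all remaining columns.
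\item[Pass.] Otherwise let $c_j(i+1)=y_j$.
\end{description}
We extend $c_j$ to the left in the same way; see Figure~\ref{fig:fences}. Finally, put $c_0=g$ and $c_{t+1}=f$.

\begin{figure}[t]
\centering
\begin{tikzpicture}[xscale=1,yscale=0.7]
\draw (0,0)--(7,0)--(7,0.8)--(10,0.8)--(10,5)--(3,5)--(3,4)--(0,4)--cycle;
\draw[dotted] (5,-0.3)--(5,5.3) node[above] {$\rho$};
\draw[line width=1.8pt] (3.8,3.3)--(6.5,3.3);
\draw[dashed] (3.8,3.3)--(3.8,5) (6.5,3.3)--(6.5,5);
\draw[line width=1.8pt] (1.5,2)--(8.5,2);
\draw[dashed] (1.5,2)--(1.5,0) (8.5,2)--(8.5,5);
\node at (5,3.3) {$\bullet$}; \node[above right] at (5,3.3) {$p_j$};
\node at (5,2) {$\bullet$}; \node[below right] at (5,2) {$p_{j+1}$};
\end{tikzpicture}
\caption{Two consecutive fences. The upper one rises at both ends; the lower one drops on the left and rises on the right. Only the thick parts become bridges.}\label{fig:fences}
\end{figure}

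\begin{lemma}\label{lem:fences}
We have $c_0\ge c_1\ge\dots\ge c_{t+1}$, and every jump of a fence contains at most $m+1$ crossings.
\end{lemma}

\begin{proof}
Clearly $f\le c_j\le g$. Suppose that $c_j$ and $c_{j+1}$ arrive at a rail at their original heights $y_j>y_{j+1}$. If $c_{j+1}$ rises there, so does $c_j$. If $c_j$ drops there, then it does not rise, so $c_{j+1}$ does not rise either; the condition for dropping holds for the lower height as well, so $c_{j+1}$ drops. Once the upper fence has risen or the lower one has dropped, the order between them is automatic. This proves the first claim.

Now consider a rail at which $c_j$ rises, say on the right of $\rho$. If $y_j\ge g(i+1)$, the jump of $c_j$ is part of the jump of $g$, because $y_j<g(i)$. Otherwise the rail is plain, and the jump contains at most $m-1$ crossings besides its two endpoints. Dropping is symmetric. Every other jump of $c_j$ is a single point or a jump of $W$.
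\end{proof}

It matters here that a fence never creates a new piece of wall on a rail that already carries a step. Otherwise crossings could pile up on a single step over many generations of windows.

\subsection{Analysis: Steps and Sides}

Say that a step of $W$ is \emph{above} a fence $c$ in the following two cases: it is a step of $g$, and $c\ne g$ on at least one of the two adjacent columns; or it is a step of $f$, and $c=f$ on both adjacent columns. No step is above $c_0$. Let $j$ be the largest index in $\{0,\dots,t\}$ such that at most two steps are above $c_j$.

The \emph{top layer} lies between $c_j$ and $g$, the \emph{middle layer} between $c_{j+1}$ and $c_j$, and the \emph{bottom layer} between $f$ and $c_{j+1}$. Each layer is restricted to the columns in which it has positive height. The top layer is absent if $j=0$, and the bottom layer is absent if $j=t$. The children of $W$ are these two layers, when present, and the two halves into which $\rho$ cuts the middle layer.

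\begin{lemma}\label{lem:tame}
All children are tame windows.
\end{lemma}

\begin{proof}
A layer that is present contains the two columns next to $\rho$. Its two bounding fences can agree on a column only if both equal $g$ or both equal $f$ there. They then agree on all columns farther from $\rho$. Hence the columns of the layer are consecutive, and the layer is a window.

Each layer satisfies (T2) by Lemma~\ref{lem:fences}. A side of a layer is either part of a side of $W$, or lies on a rail beyond which the two bounding fences agree. In the second case it is covered by one jump of each fence, and contains at most $2m+2$ crossings. So each layer satisfies (T3). In the middle layer the load of $\rho$ is $m$ if $j\in\{0,t\}$, and $0$ otherwise. By Lemma~\ref{lem:vertical}, both halves satisfy (T2) and (T3).

It remains to count steps. On either side of $\rho$ a fence has at most one \emph{new} step, on the rail where it rises or drops. Its other steps are steps of $W$.

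In the top layer $c_j<g$ on every column. So each step of the ceiling is a step of $W$ above $c_j$. Each step of the floor is new, or is a step of $f$ with $c_j=f$ on both adjacent columns, which is also above $c_j$. The total is at most $2+2$.

In the bottom layer $c_{j+1}>f$ on every column. In the same way, each of its steps is a new step of $c_{j+1}$ or a step of $W$ that is not above $c_{j+1}$. As $j<t$, at least three steps are above $c_{j+1}$, so the total is at most $2+1$.

A half of the middle layer has at most one new step from each of the two fences. Its ceiling $c_j$ never equals $f$ and its floor $c_{j+1}$ never equals $g$, so it inherits each step of $W$ at most once. It inherits only steps on its own side of $\rho$, of which there are at most two. The total is again at most $2+2$.
\end{proof}

\subsection{Analysis: Bridges}

Let $W_1,\dots,W_k$ be the children, and put $\Delta=\Phi(W)-\sum_h\Phi(W_h)$.

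\begin{lemma}\label{lem:pay}
In both kinds of split $\Delta\ge0$, every bridge contains a crossing, and the bridges have total length at most $12\Delta/m$.
\end{lemma}

\begin{proof}
On any rail, the chords of the children are disjoint subsets of the chord of $W$. The function $s\mapsto\max\{0,s-m\}$ is monotone and superadditive, so every rail makes a nonnegative contribution to $\Delta$. This settles the case of a vertical cut, which has no bridges.

In the other case there are at most two bridges. Each is the part of a fence $c_\ell$, with $\ell\in\{j,j+1\}$ and $1\le\ell\le t$, that runs at height $y_\ell$ until the fence rises, drops or reaches a side. In particular, the bridge contains $p_\ell$.

Call a rail \emph{paying} for this bridge if it is $\rho$, or if it is a plain rail that $c_\ell$ passes. The chord of a paying rail has $s_1\ge m$ crossings strictly above the bridge and $s_2\ge m$ crossings strictly below it. No chord of a child meets the bridge. So the rail contributes at most $(s_1-m)+(s_2-m)$ to $\sum_h\Phi(W_h)$, and at least $s_1+s_2-m$ to $\Phi(W)$. If there are $\nu\ge1$ paying rails, it follows that $\Delta\ge m\nu$.

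At most four rails are not plain, so the bridge spans at most $\nu+5$ columns. Its length is therefore at most $6\nu\le6\Delta/m$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:structure}]
Start from the root window, and split every window with at least two columns as described. Children have smaller area than their parent and there are finitely many windows, so the process ends. By Lemmas~\ref{lem:vertical} and~\ref{lem:tame} all windows are tame, which gives (i). Lemma~\ref{lem:pay} gives (ii). The values $\Delta$ of all splits add up to the potential of the root window, which is at most $\len{\Gamma}$ by \eqref{eq:rails}. This gives (iii).
\end{proof}

\section{A PTAS for Parallel Segments}\label{sec:ptas}

We now search over decompositions by dynamic programming. Once a bridge has been paid for, it acts as a single vertex, so it does not matter how often the tour crosses it.

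\begin{theorem}\label{thm:ptas}
For any $n$ parallel segments, a tour of length at most $(1+\eps)\OPT$ can be computed deterministically in time $(n/\eps)^{O(1/\eps)}$ plus a polynomial in the input size.
\end{theorem}

Set $m=1/\eps$. Fix a grid point $v_0$ on the first rounded segment; the algorithm tries all choices.

\subsection{Subproblems}

A \emph{subproblem} consists of the following data.
\begin{enumerate}[label=(\arabic*),noitemsep]
\item A window $W$ with at most four steps.
\item A set $U$ of at most $12m+8$ points of $P$ on the walls of $W$. The \emph{terminals} of the subproblem are the points of $U$, the ledges of $W$ (at most six), and $v_0$ if it lies in $W$.
\item A bit for each terminal.
\item A partition of the terminals into \emph{classes}.
\end{enumerate}
The \emph{root subproblem} has the root window, $U=\emptyset$, and bit $0$ for its only terminal $v_0$.

A \emph{partial solution} is a pair $(K,H)$. Here $K\subseteq W$ is a finite union of points and horizontal segments that contains all terminals, and its connected components are called \emph{nodes}. Further, $H$ is a multiset of line segments with endpoints in $K$, called \emph{links}. We view $H$ as a multigraph on the nodes, in which loops count twice towards the degree, and require the following.
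\begin{enumerate}[label=(P\arabic*),noitemsep]
\item $K$ meets every rounded segment that meets $W$.
\item The degree of each node has the same parity as the sum of the bits of the terminals in it.
\item Every component of the multigraph contains a terminal, and terminals of one class lie in one component.
\end{enumerate}
The \emph{cost} is the length of $H$ plus twice the length of the part of $K$ outside the ledges of $W$.

\begin{lemma}\label{lem:euler}
A partial solution of the root subproblem yields a tour of the rounded segments whose length is at most its cost.
\end{lemma}

\begin{proof}
The multigraph is connected and all degrees are even. Subdivide each node that is a segment at the endpoints of the links. Use a piece once if the number of link ends to its left in the node is odd, and twice otherwise. Together with $H$, the pieces form a connected multigraph in which every point has even degree. Its Euler tour covers $K$, and so meets all rounded segments by (P1).
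\end{proof}

\subsection{The Recursion}

We compute a value $\val(\sigma)$, possibly infinite, for every subproblem $\sigma$, in order of increasing area.

If the window of $\sigma$ has one column, $\val(\sigma)$ is the least cost of a \emph{small} partial solution. By this we mean that $K$ consists of the terminals and at most one further grid point, every link is a shortest segment between two nodes, and there are at most twice as many links as nodes.

Otherwise, consider subproblems $\sigma_1,\dots,\sigma_k$ whose windows form a split of the window of $\sigma$. The connected components of the union of all terminals of $\sigma,\sigma_1,\dots,\sigma_k$ are called \emph{junctions}. Merge two junctions whenever they contain terminals from the same class of some $\sigma_h$, and call the resulting sets of junctions \emph{groups}. The subproblems are \emph{compatible} with $\sigma$ if
\begin{enumerate}[label=(C\arabic*),noitemsep]
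\item in each junction, the bits of all terminals of $\sigma,\sigma_1,\dots,\sigma_k$ have an even sum, and
\item every group contains a terminal of $\sigma$, and every class of $\sigma$ lies within one group.
\end{enumerate}
Let $\val(\sigma)$ be the minimum, over all compatible choices, of $\sum_h\val(\sigma_h)$ plus twice the length of the bridges of the split.

\begin{lemma}\label{lem:sound}
If $\val(\sigma)$ is finite, then $\sigma$ has a partial solution of cost at most $\val(\sigma)$.
\end{lemma}

\begin{proof}
We use induction; the claim is immediate for one column. Take partial solutions $(K_h,H_h)$ of the minimising subproblems. Let $K$ be the union of the sets $K_h$ and the terminals of $\sigma$, and let $H$ be the sum of the multisets $H_h$. The cost exceeds the sum of the costs by at most twice the length of the bridges.

A segment that meets the window meets one of its children, which gives (P1). Each node of a set $K_h$, and each junction, lies within one node of $K$. So the degree of a node of $K$ has the parity of the sum of the children's bits in it. Applying (C1) to the junctions in this node gives (P2). Finally, every node of $K$ is connected to a junction, and the junctions of one group are connected to each other. Hence (C2) gives (P3).
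\end{proof}

\subsection{Analysis: The Value of the Root}

\begin{lemma}\label{lem:complete}
Let $\Gamma$ be the polygon of Lemma~\ref{lem:round}, and let $v_0$ be its vertex on the first rounded segment. Then the root subproblem has value at most $(1+24/m)\len{\Gamma}$.
\end{lemma}

\begin{proof}
Take the decomposition of Theorem~\ref{thm:structure}. Subdivide the edges of $\Gamma$ at the rails, and subdivide the non-horizontal ones also where they meet ledges. Each piece then lies in a leaf, and we give it to one leaf that contains it. The \emph{links of} a window are the pieces given to the leaves below it.

We define a subproblem $\sigma(W)$ for each window $W$ of the decomposition. Let $U$ be the set of crossings on the walls of $W$. Then every point of $\Gamma$ on the boundary of $W$ lies in a terminal. All pieces that end at an interior point of $W$ are links of $W$, and their number is even. So every point at which an odd number of links of $W$ end lies in a terminal. Assign each such point to one terminal containing it, and let the bit of a terminal be the parity of the number of points assigned to it.

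To define the classes, call two links adjacent if they share an endpoint, call a link adjacent to every terminal that contains one of its endpoints, and call two terminals adjacent if they intersect. Two terminals are in the same class if they are joined by a chain of adjacent links and terminals of $W$. For the root window, $\sigma(W)$ is the root subproblem.

\emph{Leaves.} Let $K$ consist of the terminals and of the vertex of $\Gamma$ in the interior of the leaf $W$, if there is one. Let $H$ be the links of $W$. A rounded segment that meets $W$ either meets a ledge or lies in the interior of $W$, and in the latter case it contains a vertex of $\Gamma$. So (P1) holds. Properties (P2) and (P3) follow from the definitions and the connectivity of $\Gamma$.

Keep a spanning forest of $H$, and delete cycles from the remaining links for as long as possible. Then replace each link by a shortest segment between its two nodes. This preserves parities and components, and gives a small partial solution. Hence $\val(\sigma(W))$ is at most the length of the links of $W$.

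\emph{Splits.} Let $W_1,\dots,W_k$ be the children of $W$. We check that their subproblems are compatible with $\sigma(W)$. The sum of the bits in a junction has the parity of the number of link ends in the junction, counted once for $W$ and once for the children. Every link of $W$ belongs to exactly one child, so this number is even. This is (C1).

For (C2), note that a terminal other than $v_0$ lies on the boundary of its window. This has the following consequence.
\begin{quote}
$(*)$ Suppose that a link endpoint $z$ lies in a terminal of $W$ or of a child, or lies in two different children. Then $z$ lies in a terminal of every child that contains it.
\end{quote}
Consider a chain of links and terminals of $W$. By $(*)$, whenever the chain moves between the links of different children, or between a link and a terminal of $W$, it does so inside a junction. Between two such moves it uses the links of a single child, and so joins terminals of one class of that child. Thus the chain stays within one group, and so does every class of $\sigma(W)$.

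It remains to find a terminal of $W$ in each group. A ledge of a child meets a ledge of $W$ or a bridge. A bridge lies within one junction, and by Theorem~\ref{thm:structure}(ii) it contains a crossing. So every junction contains a terminal of $W$ or a link endpoint $z$. In the latter case, walk along $\Gamma$ from $z$ until we reach $v_0$ or the next piece is not a link of $W$. We stop at a point of a terminal of $W$, and by the argument just given we have stayed within one group. This proves (C2).

By induction, the value of the root subproblem is at most $\len{\Gamma}$ plus twice the length of all bridges. Theorem~\ref{thm:structure}(iii) completes the proof.
\end{proof}

\subsection{Running Time}

A window with at most four steps is described by $O(1)$ columns and $O(1)$ elements of $Y$. There are $N^{O(m)}$ choices of $U$, and $m^{O(m)}$ choices of bits and classes. As $m\le N$, there are $N^{O(m)}$ subproblems. For each of them we try $N^{O(m)}$ small partial solutions, or $N^{O(m)}$ tuples of at most four subproblems. Every test takes time polynomial in $N$.

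The lengths of the links are square roots of rationals with $O(\log N)$ bits. A solution has $N^{O(1)}$ links, so we can round their lengths up to multiples of $N^{-c}$, for a suitable constant $c$, with a total error of at most $1\le\eps\,\OPT$.

\begin{proof}[Proof of Theorem~\ref{thm:ptas}]
Take the choice of $v_0$ with the least root value. Lemmas~\ref{lem:round} and~\ref{lem:euler}--\ref{lem:complete} give a tour of the original segments of length at most
\[
(1+24\eps)(1+2\eps)\OPT+3\eps\,\OPT=(1+O(\eps))\OPT .
\]
The time is $N^{O(m)}=(n/\eps)^{O(1/\eps)}$, apart from the initial rounding. Dividing $\eps$ by a constant gives the theorem.
\end{proof}

\section{Trees, Quotas, and Several Directions}\label{sec:more}

In the \emph{tree} version we seek a shortest connected plane graph, possibly with Steiner points, that meets all segments. In the \emph{quota} version we are also given an integer $q$, and seek a shortest closed curve that meets at least $q$ segments.

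\begin{theorem}
For parallel segments, the tree version and the quota version can be approximated within factor $1+\eps$ in the time stated in Theorem~\ref{thm:ptas}.
\end{theorem}

\begin{proof}
\emph{Trees.} If $a\le b$, a horizontal segment is optimal. Otherwise the optimum is at least $L$, and it is attained by a tree in $Q$ with one vertex on each segment and fewer than $n$ Steiner points. Move the former vertices as in Lemma~\ref{lem:round}. Move each Steiner point by at most $2n+1$ to a grid point in a column that is still unoccupied. This gives a grid network at an extra length of $O(n^2)=O(\eps L)$, and Theorem~\ref{thm:structure} applies to it.

Run the dynamic program without the bits, that is, without (P2) and (C1), and output the union of $K$ and $H$. The further grid point in a leaf may now be a Steiner point. In Lemma~\ref{lem:complete} the evenness of degrees was needed only for the bits, so the rest of the analysis is unchanged.

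\emph{Quotas.} The numbers $x_1$, $x_n$, $a$ and $b$, computed for the segments met by an optimal curve, can be guessed in $O(n^4)$ ways. If $a\le b$, a doubled horizontal segment is optimal. Otherwise \eqref{eq:lower} holds for the guessed box $Q$. We discard the segments that miss $Q$ and round the others. The polygon $\Gamma$ now has a vertex on each rounded segment whose original is met by the optimal curve, and we try every grid point as $v_0$.

Add a counter to each subproblem. Replace (P1) by the requirement that $K$ meets at least this many of the rounded segments that lie in the interior of $W$. In a split, each such segment either meets a ledge of a child, and hence meets $K$, or lies in the interior of exactly one child. We require the counter of the parent to be the sum of the counters of the children plus the number of segments of the first kind. At the root we ask for a counter of at least $q$. No segment is counted twice, and in Lemma~\ref{lem:complete} every segment that contains a vertex of $\Gamma$ is counted.
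\end{proof}

\begin{theorem}\label{thm:directions}
For any fixed set of $k$ directions and any fixed $\eps>0$, TSPN for segments with these directions has a polynomial-time $(k+\eps)$-approximation algorithm. In particular, axis-parallel segments admit a $(2+\eps)$-approximation.
\end{theorem}

\begin{proof}
We may assume that two of the segments are not parallel. Let $o$ be the intersection point of their supporting lines. Every point of an optimal tour is within distance $\OPT/2$ of both lines. So it is within distance $C\cdot\OPT$ of $o$, where $C$ depends only on the directions.

Let $\delta$ be the largest distance from $o$ to a segment, rounded up to a rational within factor~$2$. Then $\delta=O(\OPT)$ and $\OPT\le2n\delta$. If $\delta=0$, the point $o$ is a tour. Otherwise, cover the disk of radius $2Cn\delta$ around $o$ by a grid of spacing $\eps\delta$. This grid has polynomially many points, and one of them is within distance $\eps\delta$ of the optimal tour.

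For each point $z$ of the grid and each direction, apply Theorem~\ref{thm:ptas} to $z$ together with the segments of that direction. Join the $k$ tours at $z$, and return the best result. Its length is at most $k(1+\eps)(\OPT+2\eps\delta)=(k+O(\eps))\OPT$.
\end{proof}

\section{Discussion}

Our proof uses the common direction of the segments twice. First, the rails avoid all segments, so walls need no bridges. Second, a column has the same width at all heights, so a bridge crosses it at least as cheaply as any of the edges that pay for it.

With two directions the first property fails, and we do not know whether the factor $2$ in Theorem~\ref{thm:directions} can be lowered. For pairwise disjoint segments of arbitrary directions, one could keep the first property by bending the rails along the segments. The columns would then have varying widths, and Lemma~\ref{lem:pay} would have to be replaced by a different argument.

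Finally, the exponent of the running time comes from listing $O(1/\eps)$ crossings exactly. It would be interesting to know whether time $h(\eps)\,n^{O(1)}$ is achievable for some function $h$, as it is for points.

\end{document}
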